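\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Fix}{\mathrm{Fix}\,R}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal N}
\newcommand{\bw}{\mathbf w}

\title{Hausdorff dimension of mixed dynamics in one-parameter families of two-dimensional reversible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-parameter families of $C^4$ reversible maps that unfold a symmetric couple of heteroclinic tangencies or, more generally, a tangency in a non-conservative homoclinic class of a symmetric saddle. We prove that the parameter values with infinitely many attracting, repelling and elliptic periodic orbits have Hausdorff dimension at least $1/2$ in every subinterval of the corresponding Newhouse intervals. The closures of the three sets of orbits can be required to meet in a set of dimension arbitrarily close to $2$. The bound $1/2$ is optimal for sinks that pass only once near a tangency.
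\end{abstract}

\section{Introduction}

A diffeomorphism $f$ of a surface is \emph{reversible} if $RfR=f^{-1}$ for some involution $R$. Such a map can behave conservatively and dissipatively at once. A symmetric periodic orbit can be robustly elliptic, while an asymmetric one can be a sink, whose mirror image is then a source. One speaks of \emph{reversible mixed dynamics} when there are infinitely many orbits of each of these three types and their closures have a common point.

Inseparable sinks and sources were discovered by Gonchenko, Shilnikov and Turaev \cite{GST97}. Delshams, S.~Gonchenko, V.~Gonchenko, L\'azaro and Sten'kin \cite{DGGLS} conjectured that reversible mixed dynamics is generic in Newhouse regions with symmetric tangencies. In the space of $C^r$ reversible maps this was shown in \cite{GLRT}. For a given one-parameter family it was proved for three configurations:
\begin{itemize}
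\item a heteroclinic cycle through a symmetric couple of saddles \cite{LS};
\item a symmetric couple of heteroclinic tangencies between symmetric saddles \cite{DGGLS};
\item a symmetric couple of homoclinic tangencies \cite{DGGL}.
\end{itemize}
Symmetric quadratic and cubic homoclinic tangencies are listed in \cite{GGS} as the main remaining cases.

All these theorems produce a residual set of parameters, and a residual set may have Hausdorff dimension zero. For dissipative families more is known. Wang \cite{W} proved that the parameters with infinitely many sinks have positive dimension, and Berger and De~Simoi \cite{BD} proved that the dimension is at least $1/2$. Their theorem is the closest predecessor of this paper. In a reversible family its sinks come with sources, but it says nothing about elliptic orbits. Nor would a separate estimate for elliptic orbits suffice, since two sets of dimension $1/2$ need not meet.

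We obtain the bound $1/2$ for mixed dynamics. It holds for every family considered in \cite{DGGLS}, with no further genericity assumption, and in every non-conservative Newhouse interval of a symmetric saddle.

\subsection{A short description of the main results}

As in \cite{BD}, we build a Cantor set out of intervals of existence of periodic orbits, and we use strong dissipation to control the intervals of sinks. The new point is to find equally efficient intervals of elliptic orbits, and to alternate the two types.

Take an orbit that leaves the line $\Fix$, follows a horseshoe, passes near a tangency, follows the horseshoe again and returns to $\Fix$. Let $\kappa_-\gg\kappa_+$ be the ratios of contraction to expansion along the two hyperbolic stretches. Such an orbit is symmetric and periodic. Next to its pitch-fork bifurcation it is elliptic on a parameter interval of length $\kappa_-\kappa_+$. (The interval next to its fold bifurcation has length only $\kappa_+^2$.) If the horseshoe has dimension close to $2$, there are almost $\kappa_+^{-1/2}$ choices for the second stretch, and we show that their intervals are well separated. We obtain such horseshoes from Gorodetski's theorem on the conservative H\'enon map \cite{G}.

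The results are stated in Section~\ref{s2}. Section~\ref{s3} proves the general theorem from five lemmas, whose proofs are deferred to Sections~\ref{s5} and~\ref{s6}. Section~\ref{s4} applies it to heteroclinic cycles and homoclinic tangencies.

\section{Mixed dynamics near non-transversal heteroclinic cycles}\label{s2}

Throughout, $R$ is a smooth involution of a surface and $\Fix$ is a curve. The maps $f_\mu$ are $R$-reversible diffeomorphisms, of class $C^r$, $r\ge4$, jointly in the point and the real parameter $\mu$.

We write $J(P)$ for the product of the multipliers of a periodic orbit $P$. A \emph{symmetric saddle} is a saddle periodic point on $\Fix$; it has $J=1$. Two saddles are \emph{related} if the stable manifold of each orbit crosses the unstable manifold of the other transversally. A tangency is \emph{generic} if it is quadratic and splits with non-zero speed as $\mu$ varies. Put
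\[
\Sigma_\mu=\overline{\{\text{sinks}\}}\cap\overline{\{\text{sources}\}}\cap\overline{\{\text{symmetric elliptic orbits}\}} .
\]
If $\dim_H\Sigma_\mu>0$, each of the three sets is infinite, so $f_\mu$ has reversible mixed dynamics.

The hypotheses of \cite{DGGLS} are as follows.
\begin{itemize}
\item[\textsf{[A]}] The map $f_0$ has saddle fixed points $O_1,O_2\in\Fix$ with multipliers $\lambda_i,\lambda_i^{-1}$, where $0<\lambda_i<1$.
\item[\textsf{[B]}] The manifolds $W^u(O_1)$ and $W^s(O_2)$ have a generic tangency at $\mu=0$.
\end{itemize}
By \cite[Lemma 1]{DGGLS}, there are $C^{r-1}$ coordinates near each $O_i$ in which $R(x,y)=(y,x)$, the local invariant manifolds of $f_0$ are the axes, and the Jacobian of $f_0$ is $1+O(xy)$. Let $T_{12}$ be the iterate taking a point $M_1\in W^u_{loc}(O_1)$ of the orbit of tangency to a point $M_2\in W^s_{loc}(O_2)$.
\begin{itemize}
\item[\textsf{[C]}] In these coordinates, the Jacobian of $T_{12}$ has non-zero derivative along $W^u_{loc}(O_1)$ at $M_1$.
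\end{itemize}

\begin{theorem}\label{t1}
Under \textsf{[A]--[C]}, every neighbourhood of $\mu=0$ contains an open interval $\NN$ with the following properties.
\begin{itemize}
\item[(i)] For every $d<2$ and every open interval $\NN'\subset\NN$,
\[
\dim_H\{\mu\in\NN':\ \dim_H\Sigma_\mu>d\}\ \ge\ \tfrac12 .
\]
\item[(ii)] For a residual set of $\mu\in\NN$ one has $\dim_H\Sigma_\mu=2$.
\end{itemize}
\end{theorem}

The form of the cycle matters only in producing the following situation. Let $O$ be a symmetric saddle that can be continued over an open interval $\NN$. We call $\NN$ a \emph{Newhouse interval} of $O$ if $O$ has a generic homoclinic tangency for a dense set of $\mu\in\NN$. We call it \emph{non-conservative} if, for a dense set of $\mu\in\NN$, the saddle $O$ is related to a saddle $P$ with $|J(P)|\ne1$. Some such assumption is needed to exclude area-preserving families.

\begin{theorem}\label{t2}
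Properties (i) and (ii) hold in every non-conservative Newhouse interval of a symmetric saddle.
\end{theorem}

The sinks that we construct are \emph{simple}: they pass once near a tangency and spend the rest of their period near a horseshoe. Precise definitions are in Sections~\ref{s32} and~\ref{s33}. For such sinks the bound cannot be improved.

\begin{theorem}\label{t3}
For any horseshoe and any of its folds, the set of $\mu$ with infinitely many simple sinks has Hausdorff dimension at most $1/2$.
\end{theorem}

We do not know whether mixed dynamics has full dimension, or positive measure, in every family satisfying \textsf{[A]--[C]}. By Theorem~\ref{t3}, a proof would need sinks of another kind.

\section{Proof of Theorem \ref{t2}}\label{s3}

\subsection{Preliminary geometric and analytic constructions}

A \emph{horseshoe} is a transitive, locally maximal, totally disconnected hyperbolic set. Continuations in $\mu$ keep the same name. Put
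\[
H_{\tau,b}(x,y)=(y,\ \tau y+y^2-bx).
\]
For $\tau>2$, the map $H_{\tau,1}$ is the conservative H\'enon map with the origin placed at its saddle. We use three known results.
\begin{itemize}
\item[(K1)] Finitely many related saddles and horseshoes, with finitely many of their transverse homoclinic orbits, lie in a common horseshoe \cite{N,PT}. All but finitely many periodic points of a horseshoe are \emph{two-sided}: the horseshoe accumulates on them from both sides along both invariant manifolds \cite{NP}.
\item[(K2)] Let a saddle $P$ with $|J(P)|<1$ have a generic homoclinic tangency at $\mu_0$. Then arbitrarily close to $\mu_0$ there is an interval, with a horseshoe $\Lambda\ni P$ defined over it, such that $W^u(\Lambda)$ and $W^s(\Lambda)$ have a generic tangency for every $\mu$ in the interval (Newhouse \cite{N}, Robinson \cite{R}; see also \cite[Ch.~6]{PT}).
\item[(K3)] For every $d<2$ there is $\tau>2$ such that $H_{\tau,1}$ has a horseshoe of Hausdorff dimension greater than $d$ containing the origin (Gorodetski \cite{G}, building on Duarte \cite{D}).
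\end{itemize}

For $\mu$ in a small closed interval, we describe a horseshoe $\Lambda$ by a strongly connected finite graph. The vertices are the elements of a fine Markov partition. Each carries a \emph{box}, that is, a chart $[-1,1]^2$ adapted to the hyperbolic splitting. The boxes have a common size, small but much larger than the elements, and they may overlap. Each edge is a branch of $f_\mu$ in Shilnikov's cross-form \cite{Sh}:
\begin{equation}\label{edge}
\bar x=p(x,\bar y,\mu),\quad y=q(x,\bar y,\mu),\qquad
\max(|p_x|,|q_y|)+|p_y|+|q_x|\le\theta<1,
\end{equation}
where $p,q$ take values in $(-1,1)$. Bi-infinite paths code $\Lambda$ bijectively. Finite paths are called \emph{words}. The letter $a$ denotes a path infinite to the left, and $\omega$ a path infinite to the right.

Constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, never depend on words.

\begin{lemma}[Iterations in a horseshoe]\label{l1}
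Let $w$ be a word of length $n$.
\begin{itemize}
\item[(a)] There is a unique orbit segment $(x_i,y_i)_{i=0}^n$ that follows $w$ and has prescribed $x_0,y_n$. The functions
\[
x_n=X_w(x_0,y_n,\mu),\qquad y_0=Y_w(x_0,y_n,\mu)
\]
are bounded in $C^r$. Changing the data moves the $i$-th point by at most $\theta^i|\delta x_0|+\theta^{n-i}|\delta y_n|+C|\delta\mu|$.
\item[(b)] The quantities $\alpha_w=|\partial_yY_w|$ and $\beta_w=|\partial_xX_w|$ lie in $[c^n,\theta^n]$. They satisfy $\alpha_{ww'}\asymp\alpha_w\alpha_{w'}$ and $\beta_{ww'}\asymp\beta_w\beta_{w'}$. The derivatives of their logarithms of orders $1,\dots,r-1$ are $O(n)$, and the first derivatives in $x_0,y_n$ are $O(1)$.
\item[(c)] Call a graph $y=Y_w(x,g(x,\mu),\mu)$, with $g$ bounded in $C^{r-1}$, a $w$-curve. The difference of two $w$-curves and its $x$-derivative are $O(\alpha_w)$. All its derivatives up to order $r-1$ are $O(n^{r-1}\alpha_w)$. The local stable leaf $y=S_\omega(x,\mu)$ is a $w$-curve whenever $\omega$ begins with $w$.
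\item[(d)] If $w$ is the longest common beginning of $\omega$ and $\omega'$, then $|S_\omega-S_{\omega'}|\ge c\alpha_w$.
\end{itemize}
The same holds for the unstable leaves $x=U_a(y,\mu)$, with endings and $\beta$ in place of beginnings and $\alpha$.
\end{lemma}

Thus $\alpha_w^{-1}$ and $\beta_w$ are, up to bounded factors, the expansion and contraction along $w$. By (b) we may treat them as functions of $\mu$ alone. Their values at $\mu$ and $\mu'$ are comparable when $n|\mu-\mu'|$ is bounded.

\subsection{Construction of the global maps}\label{s32}

Suppose $W^u(\Lambda)$ and $W^s(\Lambda)$ have a generic tangency. Some iterate $G=(G_1,G_2)$ of $f_\mu$ carries a point of its orbit on a local unstable leaf to a point on a local stable leaf. For nearby leaves $U_a$ and $S_\omega$ put
\[
D(y,\mu)=G_2(U_a(y,\mu),y,\mu)-S_\omega\big(G_1(U_a(y,\mu),y,\mu),\mu\big),
\qquad \dot G_1=\tfrac{d}{dy}G_1(U_a(y,\mu),y,\mu).
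\]
At the tangency $D=D_y=0$, while $D_{yy}$, $D_\mu$ and $\dot G_1$ are non-zero. By Lemma~\ref{l1} we can choose closed intervals $K,I$ and words $u_0,v_0$ such that, whenever $a$ ends with $v_0$ and $\omega$ begins with $u_0$:
\begin{itemize}
\item $|D_{yy}|$, $|D_\mu|$ and $|\dot G_1|$ are at least $c$ on $K\times I$;
\item for each $\mu\in I$, the function $D_y$ vanishes in the middle third of $K$;
\item $|D_y|$ is sufficiently small on $K\times I$, compared with the constants given by the boxes and the tangency.
\end{itemize}
We call these data a \emph{fold}. Let $\Delta(a,\omega,\mu)$ be the critical value of $D(\cdot,\mu)$. Then $|\partial_\mu\Delta|\asymp1$, and the zeros of $\Delta$ are generic tangencies.

The leaves of any saddle of $\Lambda$ are dense among all leaves. Hence
\begin{equation}\label{transfer}
\text{every saddle of $\Lambda$ has generic homoclinic tangencies at arbitrarily close values of $\mu$.}
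\end{equation}

A fold is \emph{persistent} if for every $\mu\in I$ some $\Delta(a,\omega,\mu)$ vanishes. Suppose that $\Lambda$ has a generic tangency for every $\mu$ in an interval. Countably many folds account for all these tangencies, and each does so on a closed set of parameters. By Baire's theorem, one of them is persistent on a subinterval.

\subsection{The first-return maps and the rescaling lemma}\label{s33}

Fix a fold. A \emph{closing word} $w$ begins with $u_0$ and ends with $v_0$. Its first-return map is $T_w=G\circ f_\mu^{|w|}$, which we write in the coordinates $(\xi,\eta)=(x_0,y_{|w|})\in[-1,1]\times K$. A \emph{simple sink} is the orbit of an attracting fixed point of some $T_w$.

In the next two lemmas $V\subset I$ is a closed interval. The required lengths of words may depend on $V$, but $c$ and $C$ do not.

\begin{lemma}[Sinks]\label{l2}
Let $w$ be a sufficiently long closing word with $\beta_w/\alpha_w$ sufficiently small on $V$. Let $a$ end with $w$, let $\omega$ begin with $w$, and suppose that $\Delta(a,\omega,\cdot)$ vanishes in the middle third of $V$. Then $V$ contains an interval of length at least $c\min_V\alpha_w^2$ on which $T_w$ has an attracting fixed point and $|\Delta(a,\omega,\mu)|\le C\alpha_w(\mu)$.
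\end{lemma}

\begin{lemma}[Symmetric elliptic orbits]\label{l3}
Let $O\in\Lambda$ be a symmetric saddle, coded by the loop $o$. Let $w^-$ begin with $o^m$ and end with $v_0$, and let $w^+$ begin with $u_0$ and end with $o^m$. Put $\kappa_\pm=\alpha_{w^\pm}\beta_{w^\pm}$. Suppose that $m$ is large, that $\max_V\kappa_+/\min_V\kappa_-$ is small, and that $\Delta(o^\infty w^-,w^+o^\infty,\cdot)$ vanishes in the middle third of $V$.
\begin{itemize}
\item[(a)] There is an interval in $V$, of length at least $c\min_V\kappa_-\min_V\kappa_+$, on which $f_\mu$ has a symmetric elliptic orbit that follows $w^-$, $G$ and $w^+$.
\item[(b)] Let $\mu,\tilde\mu$ lie in the intervals of two such pairs $(w^-,w^+)$ and $(w^-,\tilde w^+)$. If $w^+$ and $\tilde w^+$ part before their final blocks $o^m$, and $z$ is their longest common beginning, then $|\mu-\tilde\mu|\ge c\alpha_z(\mu)$.
\end{itemize}
\end{lemma}

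\begin{lemma}[The rescaling lemma]\label{l4}
Let the fold come from a generic homoclinic tangency, at $\mu_0$, of a two-sided saddle $O\in\Lambda$ with loop $o$. Let $w_n$ be closing words that begin and end with $o^n$, and let $\tau\in\mathbb R$. For large $n$ there is $\mu_n$ at which $T_{w_n}$ has a fixed point $Z_n$ with trace $\tau$, and $(\mu_n,Z_n)$ converges exponentially to the tangency.

Suppose that $J(Z_n)\to b>0$. Then, in affine coordinates centred at $Z_n$, the maps $T_{w_n}$ converge to $H_{\tau,b}$ in $C^1$ on compact sets. If moreover $\tau>1+b$, then $Z_n$ is related to $O$ for large $n$.
\end{lemma}

Call a saddle \emph{$\eps$-dissipative} if its multipliers satisfy $|\lambda^u|<|\lambda^s|^{-\eps}$. Call a horseshoe \emph{$\eps$-fat} if it carries an ergodic measure whose Lyapunov exponents are both smaller in modulus than $(1+\eps)h$, where $h$ is its entropy. Both properties persist under $C^1$-small perturbations. By Young's formula \cite{Y}, an $\eps$-fat horseshoe has dimension greater than $2/(1+\eps)$.

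\begin{lemma}\label{l5}
Let $\NN$ be a non-conservative Newhouse interval of a symmetric saddle $O$, and let $\eps>0$. For an open and dense set of $\mu\in\NN$, the saddle $O$ is related both to an $\eps$-fat horseshoe $\Lambda_*$ and to an $\eps$-dissipative saddle $P_*$.
\end{lemma}

\subsection{Distribution of the intervals of sinks and elliptic orbits}

Fix $0<\eps<1/3$ and an open interval $\NN'\subset\NN$. By Lemma~\ref{l5}, (K1) and \eqref{transfer}, the saddle $P_*$ has a generic homoclinic tangency at a parameter in $\NN'$ where $\Lambda_*$ and $P_*$ are related to $O$. Apply (K2), enlarge the resulting horseshoe by (K1), and use the Baire argument of Section~\ref{s32}. We obtain a closed interval $I\subset\NN'$, a horseshoe
\[
\Lambda\supset\Lambda_*\cup R\Lambda_*\cup\{O,P_*\},
\]
and a fold of $\Lambda$ that is persistent over $I$.

Apply the Shannon--McMillan--Breiman and Birkhoff theorems to the measure on $\Lambda_*$. For some small $\gamma>0$ and all large $\ell$, they give at least $e^{(h-\gamma)\ell}$ words of length $\ell$ with $\alpha,\beta\ge e^{-(1+\eps)(h-2\gamma)\ell}$. Keep those with the most frequent pair of end vertices, and close them up by a fixed path. For large $\ell$ this yields $N\ge2$ distinct loops of equal length at one vertex, which we call \emph{blocks}. After shrinking $I$, every concatenation of $i$ blocks satisfies
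\begin{equation}\label{blocks}
\alpha,\ \beta\ \ge\ N^{-(1+\eps)i}\qquad\text{on } I .
\end{equation}
We may also assume that the multipliers of $P_*$ satisfy $\max_I|\lambda^u|<(\max_I|\lambda^s|)^{-\eps}$.

\begin{prop}\label{p1}
There is $c>0$ with the following property. Take a closed interval $V\subset I$, an integer $j\geq 1$, and one of the two types, ``sink'' or ``symmetric elliptic''. For all large $k$ there are closed intervals $V_\bw\subset V$ of length $N^{-(2+7\eps)k}$, indexed by the $N^k$ concatenations $\bw$ of $k$ blocks, such that:
\begin{itemize}
\item[(a)] for $\mu\in V_\bw$, some orbit of the chosen type passes within $1/j$ of every point of $\Lambda$;
\item[(b)] if $\bw\neq\bw'$ share exactly $i$ initial blocks, then $\mathrm{dist}(V_\bw,V_{\bw'})\ge c|V|N^{-(1+\eps)i}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mu_0$ be the centre of $V$, and choose $a_0,\omega_0$ with $\Delta(a_0,\omega_0,\mu_0)=0$. Let $u$ be the shortest beginning of $\omega_0$ that contains $u_0$ and has $\alpha_u(\mu_0)\le c_0|V|$. Let $v$ be an ending of $a_0$ that contains $v_0$ and has $\beta_v(\mu_0)\le c_0|V|$. If the constant $c_0$ is small, Lemma~\ref{l1}(c) shows that $\Delta(a,\omega,\cdot)$ vanishes in the middle third of $V$ whenever $a$ ends with $v$ and $\omega$ begins with $u$.

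Since $|u|=O(1+|\log|V||)$, we have $\alpha_u\ge c|V|$ throughout $V$. Below, a dot stands for a connecting path of bounded length that does not depend on $\bw$. If $\bw,\bw'$ are as in (b), then by \eqref{blocks} the longest common beginning $z$ of $u\cdot\bw$ and $u\cdot\bw'$ satisfies
\begin{equation}\label{az}
\alpha_z\ge c|V|N^{-(1+\eps)i}\qquad\text{on }V .
\end{equation}
Fix a word $e$ that ends with $v$ and contains all words of a large length depending on $j$. Any orbit that follows $e$ satisfies the density requirement in (a). Constants $c'$ may depend on $V$ and $j$.

\emph{Sinks.} Let $\pi$ be the loop of $P_*$, and let $m$ be the least integer with $\max_I|\lambda^s|^m\le N^{-2k}$. Put $t=\pi^m\cdot e$ and $w=u\cdot\bw\cdot t$. On $V$ we have
\[
\beta_t,\ \beta_w\le CN^{-2k},\qquad \alpha_t\ge c'N^{-2\eps k},\qquad \alpha_w\ge c'N^{-(1+3\eps)k}.
\]
So Lemma~\ref{l2} applies for large $k$ and gives an interval of length at least $c'N^{-(2+6\eps)k}$. Choose $V_\bw$ inside it.

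Fix one path $a$ that ends with $t$, and for each $\bw$ a path $\omega_\bw$ that begins with the corresponding $w$. By Lemmas~\ref{l2} and~\ref{l1}(c),
\[
|\Delta(a,\omega_\bw,\mu)|\le C\big(\alpha_w(\mu)+N^{-2k}\big)\qquad\text{for }\mu\in V_\bw .
\]
As $k\to\infty$ the right side is $o(\alpha_z(\mu))$, uniformly, by \eqref{az} and because $|t|\to\infty$. Now let $\mu\in V_\bw$ and $\mu'\in V_{\bw'}$, labelled so that $\alpha_z(\mu)\ge\alpha_z(\mu')$. The two functions $D(\cdot,\mu)$ differ by at least $c\alpha_z(\mu)$, with constant sign, by Lemma~\ref{l1}(d). The same is then true of their extremal values, so
\[
c\alpha_z(\mu)\le|\Delta(a,\omega_\bw,\mu)-\Delta(a,\omega_{\bw'},\mu)|\le o(\alpha_z(\mu))+C|\mu-\mu'| .
\]
Together with \eqref{az}, this proves (b).

\emph{Elliptic orbits.} Put $m=\lfloor\sqrt k\rfloor$, $w^-=o^m\cdot e$ and $w^+=u\cdot\bw\cdot o^m$. Then
\[
\kappa_-\ge c'\exp(-Cm),\qquad c'\exp(-Cm)\,N^{-(2+2\eps)k}\le\kappa_+\le\theta^{2k}.
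\]
For large $k$, Lemma~\ref{l3}(a) gives an interval longer than $N^{-(2+7\eps)k}$, inside which we choose $V_\bw$. Lemma~\ref{l3}(b) and \eqref{az} give (b).
\end{proof}

\subsection{End of the proof of Theorem \ref{t2}}

Let $\mathcal M\subset I$ be the set of $\mu$ for which both the closure of the sinks and the closure of the symmetric elliptic orbits contain $\Lambda$. For such $\mu$ the closure of the sources contains $R\Lambda$. Hence $\Sigma_\mu\supset\Lambda_*$, and $\dim_H\Sigma_\mu>2/(1+\eps)$.

By Proposition~\ref{p1}(a), the set $\mathcal M$ contains a countable intersection of open dense subsets of $I$. Such intervals $I$ exist in every $\NN'$ and for every small $\eps$. This proves (ii).

To prove (i), start with $I$. At step $j$ replace each current interval $V$ by the intervals $V_\bw$ of Proposition~\ref{p1}, alternating the two types. The limit Cantor set lies in $\mathcal M$. Put $s=1/(2+7\eps)$. Give $I$ the mass $\min(1,|I|^s)$, and divide the mass of each $V$ equally among the $V_\bw$. This defines a measure $\nu$ with $\nu(V_\bw)\le N^{-k}=|V_\bw|^s$.

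Let an interval $V'$ contain at least two points of the Cantor set, and let $V$ be the smallest interval of the construction that contains all such points. Let $i$ be the number of initial blocks shared by all $\bw$ for which $V_\bw$ meets $V'$. Two of these $\bw$ share exactly $i$ blocks, so $|V'|\ge c|V|N^{-(1+\eps)i}$. Since $(1+\eps)s\le1$,
\[
\nu(V')\le\nu(V)N^{-i}\le\big(|V|N^{-(1+\eps)i}\big)^s\le c^{-s}|V'|^s .
\]
The mass distribution principle gives $\dim_H\mathcal M\ge1/(2+7\eps)$. Letting $\eps\to0$ proves (i). \qed

\section{Applications to homoclinic tangencies and heteroclinic cycles}\label{s4}

\subsection{Homoclinic tangencies to a symmetric saddle}

A symmetric cubic tangency is \emph{generally unfolded} if, for a suitable choice of $y$ and $\mu$, its splitting function is
\[
D=\mu y+d_0y^3+O(y^4+|\mu|y^2+\mu^2|y|),\qquad d_0\ne0 .
\]

\begin{prop}\label{p2}
Let a symmetric saddle $O$ of $f_0$ be related to a saddle $P$ with $|J(P)|\neq1$. Suppose that at $\mu=0$ the saddle $O$ has a generic homoclinic tangency, symmetric or not, or a generally unfolded symmetric cubic homoclinic tangency. Then every neighbourhood of $0$ contains a non-conservative Newhouse interval of $O$, and so Theorem~\ref{t2} applies.
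\end{prop}

\begin{proof}
Replacing $P$ by $RP$ if necessary, assume $|J(P)|<1$. Take a horseshoe containing $O$ and $P$. In the quadratic case, \eqref{transfer} gives a generic tangency of $P$ near $\mu=0$. In the interval provided by (K2), generic tangencies of $O$ are dense, by (K1) and \eqref{transfer}.

In the cubic case, replace $W^s_{loc}(O)$ by a leaf of $W^s(O)$ whose code starts with exactly $k$ copies of $o$. By Lemma~\ref{l1}(c,d), this subtracts from $D$ a function with value $\delta\neq0$ at the tangency, where $|\delta|\asymp\alpha_{o^k}$. For $|\mu|\le1/k$ its derivatives of order at most two are $O(k^{r-1}\delta)$. Put $y=\delta^{1/3}\tilde y$ and $\mu=\delta^{2/3}\tilde\mu$, and divide by $\delta$. As $k\to\infty$ the new splitting function converges in $C^2$ to $\tilde\mu\tilde y+d_0\tilde y^3-1$. This has a generic double root with $\tilde y^3=-1/(2d_0)$, and we are back in the quadratic case.
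\end{proof}

\subsection{Proof of Theorem \ref{t1}}

It suffices to verify the hypotheses of Proposition~\ref{p2} at parameter values tending to $0$.

Near $O_i$ use $C^r$ coordinates $(x_i,y_i)$, depending on $\mu$, in which $R$ swaps the coordinates and the local invariant manifolds are the axes. Let $M_1=(0,\rho_1)$ and $M_2=(\rho_2,0)$ with $\rho_i>0$, and put $\eta=y_1-\rho_1$. After a linear change of $\mu$, the map $T_{12}$ is
\begin{align*}
x_2&=\rho_2+b_1\eta+O(|x_1|+|\mu|+\eta^2),\\
y_2&=\mu+c_1x_1+d_1\eta^2+O\big(|\eta|^3+(|x_1|+|\mu|)(|x_1|+|\mu|+|\eta|)\big),
\end{align*}
with $b_1c_1d_1\ne0$.

A passage of $k$ steps near $O_i$ has the cross-form $x^{out}=X^i_k(x^{in},y^{out},\mu)$, $y^{in}=X^i_k(y^{out},x^{in},\mu)$. Here $X^i_k$ vanishes when its first argument does. By Lemma~\ref{l1}(a,b), applied to a single loop, the number $\ell^i_k=X^i_k(\rho_i,\rho_i,0)$ is positive and comparable to $\lambda_i^k$. Moreover, for $|\mu|\le1/k$ the derivatives of $X_k^i$ up to order three are $O(k^3\lambda_i^k)$.

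Take a large even $k_0$, put $\delta^2=\lambda_1^{k_0}$, and choose $m_0$ with $\lambda_2^{m_0}\asymp\delta^2$. Put $k_1=k_0\pm L$ and $m_1=m_0\pm L$, where $L$ is a fixed large even number. Along a subsequence, the four numbers $\delta^{-2}(\ell^2_{m_j}-c_1\ell^1_{k_i})$ converge to limits $\nu_{ij}$. Choose the two signs so that
\[
d_1(\nu_{ij}-\nu_{00})>0\qquad\text{for }(i,j)\neq(0,0).
\]
Put $\mu=\delta^2\nu$, with $\nu$ near $\nu_{00}$.

We introduce four boxes with coordinates $|x|,|y|\le A$, where $A$ is large and fixed. The box $B^1_i$ consists of the passages of length $k_i$ near $O_1$ with $(x^{in},y^{out})=(\rho_1+\delta x,\rho_1+\delta y)$. The box $B^2_j$ consists of the passages of length $m_j$ near $O_2$ with $(x^{in},y^{out})=(\rho_2+b_1\delta x,\rho_2+b_1\delta y)$. The transition from $B^1_i$ to $B^2_j$ is given by
\begin{equation}\label{anti}
\bar x=y+o(1),\qquad \nu-\nu_{ij}+d_1y^2=o(1),
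\end{equation}
where the terms $o(1)$ are functions of $(x,y,\bar x,\bar y,\nu)$ that tend to zero in $C^3$.

For $(i,j)\ne(0,0)$ we can solve \eqref{anti} in two ways:
\[
\bar x=\pm t_{ij}+o(1),\qquad y=\pm t_{ij}+o(1),\qquad t_{ij}=\sqrt{(\nu_{ij}-\nu)/d_1}.
\]
These are two edges of the form \eqref{edge}. Their mirror images lead from $B^2_j$ to $B^1_i$. The resulting graph is strongly connected. Its loops therefore give mutually related saddles, each having stable and unstable leaves, bounded in $C^3$, in all four boxes.

Let $O$ be the saddle given by the $+$ edge from $B^1_1$ to $B^2_1$ followed by its mirror image. By uniqueness its orbit is $R$-invariant, and the midpoint of its passage near $O_1$ lies on $\Fix$. Substitute a leaf of $W^u(O)$ in $B^1_0$ and a leaf of $W^s(O)$ in $B^2_0$ into \eqref{anti}. Their splitting function, divided by $\delta^2$, is $C^2$-close to $\nu-\nu_{00}+d_1y^2$. So $O$ has a generic homoclinic tangency at some $\nu=\nu_{00}+o(1)$.

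Let $P$ be given by the same $+$ edge followed by the mirror image of the $-$ edge. We compute $J(P)$ in the coordinates of \textsf{[C]}. During the local passages the Jacobian of $f_\mu$ is $1+O(\delta^2)$, so they contribute $O(k_0\delta^2)=o(\delta)$ to $\log|J(P)|$. The two global passages contribute the difference of the values of $\log|J(T_{12})|$ at two points with $\eta=\pm\delta t_{11}+o(\delta)$ and $x_1=O(\delta^2)$. By \textsf{[C]}, this difference is comparable to $\delta$ in modulus. Hence $|J(P)|\ne1$. \qed

\section{Cross-form of long orbit segments. Proof of Lemma \ref{l1}}\label{s5}

These estimates are standard (compare \cite{Sh,PY}); we include the argument for completeness.

(a) By \eqref{edge}, an orbit segment is the fixed point of the operator
\[
x_{i+1}\leftarrow p(x_i,y_{i+1},\mu),\qquad y_i\leftarrow q(x_i,y_{i+1},\mu),
\]
which contracts the maximum norm by $\theta$. Its derivatives up to order $r$ are bounded independently of $n$, and hence so are those of the fixed point. The stated bound on the difference of two segments is preserved by the operator, so it holds for the fixed points.

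(b) Let $k_i$ be the inverse slope at step $i$ of the image of the initial vertical direction. Then $k_0=0$ and
\[
k_{i+1}=p_y+\frac{p_xq_yk_i}{1-q_xk_i},\qquad \partial_yY_w=\prod_{i=0}^{n-1}\frac{q_y}{1-q_xk_i}.
\]
By \eqref{edge}, $|k_i|\le\theta$, each factor has modulus in $[c,\theta]$, and the recursion contracts $k_i$ by $\theta^2$. Each $k_i$ is the $y$-derivative of the function $X$ of a beginning of $w$, so it is bounded in $C^{r-1}$. Thus $\log\alpha_w$ is a sum of $n$ terms bounded in $C^{r-1}$. By (a) and the contraction, the derivative of the $i$-th term in $(x_0,y_n)$ is $O(\theta^i+\theta^{n-i})$, which is summable. Finally,
\[
\partial_yY_{ww'}=\frac{\partial_yY_w\,\partial_yY_{w'}}{1-\partial_yX_w\,\partial_xY_{w'}},
\]
which gives $\alpha_{ww'}\asymp\alpha_w\alpha_{w'}$. The proof for $\beta$ is the same with time reversed.

(c) The difference of two $w$-curves is $\int_{g'}^{g}\partial_yY_w\,dy$, so the bounds follow from (b). For fixed $y$, each function $Y_{ww'}(\cdot,y,\cdot)$ defines a $w$-curve, and $S_\omega$ is a limit of such functions.

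(d) Two leaves in one box whose codes have different first edges are disjoint, by expansivity and the injectivity of the coding. By compactness they are at distance at least $c$. Write $S_\omega=Y_w(x,g,\mu)$ and $S_{\omega'}=Y_w(x,g',\mu)$. The points $(X_w(x,g,\mu),g)$ and $(X_w(x,g',\mu),g')$ lie on two such leaves. Therefore $|g-g'|\ge c$, and (d) follows from (b). \qed

\section{Proofs of Lemmas \ref{l2}--\ref{l5} and of Theorem \ref{t3}}\label{s6}

\subsection{Proof of Lemma \ref{l2}}\label{s61}

Drop the index $w$, and put
\[
\Psi(\xi,\eta,\mu)=G_1(X(\xi,\eta,\mu),\eta,\mu),\qquad
\Phi(\xi,\eta,\bar\eta,\mu)=G_2(X(\xi,\eta,\mu),\eta,\mu)-Y(\Psi,\bar\eta,\mu).
\]
The map $T_w$ is given by $\bar\xi=\Psi$ and $\Phi=0$. Its differential is
\begin{equation}\label{diff}
d\bar\xi=\Psi_\xi\,d\xi+\Psi_\eta\,d\eta,\qquad Y_y\,d\bar\eta=\Phi_\xi\,d\xi+\Phi_\eta\,d\eta ,
\end{equation}
where $\Psi_\xi$ and $\Phi_\xi$ are $O(\beta)$. Hence
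\begin{equation}\label{trdet}
\mathrm{tr}=\Psi_\xi+\Phi_\eta/Y_y,\qquad \det=\det DG\cdot X_x/Y_y,\qquad|\det|\asymp\beta/\alpha .
\end{equation}
By Lemma~\ref{l1}, $\Phi-D(\eta,\mu)$ tends to $0$ in $C^2$ as $|w|\to\infty$. Moreover, $\Phi-D$ and $\Phi_\eta-D_y$ are $O(\alpha+\beta)$.

Solve $\xi=\Psi$ for $\xi=\xi(\eta,\mu)$. The fixed points of $T_w$ are the zeros of
\[
\hat D(\eta,\mu)=\Phi(\xi(\eta,\mu),\eta,\eta,\mu),
\]
which is also $C^2$-close to $D$. Near the point where $D=D_y=0$, these zeros form a graph $\mu=\hat\mu(\eta)\in V$. It lies over an interval whose length depends only on $V$, and $|\hat\mu''|\ge c$ because $D_y$ is small.

For a fixed number $\tau$, consider along this graph the function
\[
g_\tau=Y_y\,(\mathrm{tr}-\tau)=\Phi_\eta+Y_y(\Psi_\xi-\tau).
\]
It is $C^1$-close to $D_y$. So $|g_\tau'|\asymp1$, and $g_\tau$ has a unique zero near the tangency. The zeros of $g_{1/2}$ and $g_{-1/2}$ are at distance at least $c\min_V\alpha$, and between them $|\mathrm{tr}|<1/2$. Since also $|\det|<1/2$, the fixed point is attracting there.

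On this segment $\hat\mu$ covers an interval of length at least $c\min_V\alpha^2$, because $|\hat\mu''|\ge c$. Also $D$ and $D_y$ are $O(\alpha)$ along it, so $\Delta=O(\alpha)$. \qed

\subsection{Proof of Lemma \ref{l3}}

On $\Fix$ the map $DR$ is a reflection. Call its $+1$ and $-1$ eigendirections \emph{tangent} and \emph{normal}. At $O$ both are transverse to the stable and unstable directions, because $DR$ interchanges these.

For large $m$, the preimage along $w^+$ of the arc of $\Fix$ near $O$ is therefore a $w^+$-curve $y=S(x,\mu)$. A direction $(e_1,e_2)$ at the end of $w^+$ pulls back to the direction with slope
\[
Y_x+X_xY_y\,\frac{e_2}{e_1-X_ye_2}.
\]
For the tangent and normal directions, the last fraction takes bounded values that are uniformly distinct. So the two pulled-back directions have slopes $S_x$ and $S_x+k_+$, with $|k_+|\asymp\kappa_+$.

In the same way, the image along $w^-$ of the arc of $\Fix$ is a curve $x=U(y,\mu)$. Along it, the images of the tangent and normal directions make an angle comparable to $\kappa_-$. Put
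\[
E(y,\mu)=G_2(U,y,\mu)-S(G_1(U,y,\mu),\mu).
\]
This function is $C^2$-close to $D$. At the point $G(U,y)$, measure directions by their slope minus $S_x$. The two directions coming from the future have the values $0$ and $k_+$. The two coming from the past have the values
\[
\varphi=E_y/\dot G_1,\qquad \psi=\varphi+k_-,\qquad |k_-|\asymp\kappa_- ,
\]
where $\dot G_1$ is taken along $U$. By Lemma~\ref{l1}(b), $k_\pm\to0$ in $C^1$ as $m\to\infty$.

If $E=0$, the orbit meets $\Fix$ twice, so it is symmetric and periodic. Its monodromy is the product of two reflections, with eigendirections $\{0,k_+\}$ and $\{\varphi,\psi\}$. Such a product has non-real multipliers exactly when the two pairs separate each other. Indeed, if one reflection is $\mathrm{diag}(1,-1)$ and the other has eigenvectors $(1,s_1)$ and $(1,s_2)$, the product has determinant $1$ and trace $\pm2(s_1+s_2)/(s_1-s_2)$.

(a) As before, the zeros of $E$ form a graph $\mu=\hat\mu(y)$ near the tangency. Along it, $\psi$ and $\psi-k_+$ are $C^1$-close to $D_y/\dot G_1$, so their derivatives are comparable to $1$ and have the same sign. Their zeros are at distance at least $c\min_V\kappa_+$. Between these zeros, $\psi$ lies strictly between $0$ and $k_+$, whereas
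\[
|\varphi|=|\psi-k_-|\asymp\kappa_-\gg|k_+| .
\]
So the pairs separate each other, and the orbit is elliptic. On the same segment $|\hat\mu'|=|E_y/E_\mu|\asymp\kappa_-$, which gives the length of the interval.

(b) Mark with a tilde the objects of the second pair, and let $y,\tilde y$ be the coordinates of the two elliptic orbits. We may assume that $\alpha:=\alpha_z(\mu)\ge\alpha_z(\tilde\mu)$, since the bound with the larger value implies the other.

At the parameter $\mu$, the curves $S$ and $\tilde S$ and their slopes are within $O(\theta^m\alpha)$ of those of the corresponding stable leaves. Lemma~\ref{l1}(c,d) then gives
\[
|E-\tilde E|\ge c\alpha,\qquad|\psi-\tilde\psi|=|S_x-\tilde S_x|\le C\alpha .
\]
At the two orbits, $\psi(y,\mu)$ and $\tilde\psi(\tilde y,\tilde\mu)$ are $O(\alpha)$. Hence $|\tilde\psi(y,\mu)-\tilde\psi(\tilde y,\tilde\mu)|\le C\alpha$. Since $|\tilde\psi_y|\ge c$, we get $|y-\tilde y|\le C(\alpha+|\mu-\tilde\mu|)$. Using $E(y,\mu)=\tilde E(\tilde y,\tilde\mu)=0$, we find
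\[
c\alpha\le|\tilde E(y,\mu)-\tilde E(\tilde y,\tilde\mu)|\le C\max|\tilde E_y|\,(\alpha+|\mu-\tilde\mu|)+C|\mu-\tilde\mu| .
\]
The factor $\max|\tilde E_y|$ is small by the definition of a fold, and (b) follows. \qed

\subsection{Proof of Lemma \ref{l4}}

Take for $(\mu_n,Z_n)$ the zero of $g_\tau$ from Section~\ref{s61}. At this point the function $D$ of the pair $(o^\infty,o^\infty)$ and its derivative $D_y$ are exponentially small. This gives the exponential convergence.

Now fix $\mu=\mu_n$ and let $J(Z_n)=b_n\to b>0$. Then $\beta\asymp\alpha$ by \eqref{trdet}. Write $Z_n=(\xi_n,\eta_n)$ and put
\[
\eta=\eta_n+\sigma\tilde y,\qquad \xi=\xi_n+\sigma\Psi_\eta\tilde x,\qquad \sigma=2Y_y/\Phi_{\eta\eta},
\]
with the derivatives evaluated at $Z_n$. Here $|\sigma|\asymp\alpha$ and $|\Psi_\eta|\asymp1$.

By Lemma~\ref{l1}(b), the first derivatives of $Y_y$ and $\Phi_\xi$ in the phase variables are $O(\alpha)$. Suppose that a point and its image are within distance $\delta\ge\alpha$ of $Z_n$, in the coordinates $(\xi,\eta)$. Denote the rescaled image by $(\tilde x_1,\tilde y_1)$. Then \eqref{diff} and \eqref{trdet} give
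\begin{equation}\label{resc}
\begin{aligned}
d\tilde x_1&=O(\alpha)\,d\tilde x+(1+O(\delta))\,d\tilde y,\\
(1+O(\delta))\,d\tilde y_1&=\big[\tau+O(\delta)+2\tilde y\,(1+O(\delta))\big]\,d\tilde y-\big[b_n+O(\delta)\big]\,d\tilde x .
\end{aligned}
\end{equation}
On bounded sets of $(\tilde x,\tilde y)$ we may take $\delta=O(\alpha)$. Since the origin is fixed, integration of \eqref{resc} gives the $C^1$ convergence to $H_{\tau,b}$.

Let $\tau>1+b$, and fix $\delta$ small compared with $\tau-1-b$. In the region $\tilde y\ge0$, formula \eqref{resc} maps the cone $|d\tilde x|\le d\tilde y$ into itself and multiplies $d\tilde y$ by at least $1+c$. The cone contains the unstable direction of $Z_n$. Iterating, we see that one branch of $W^u(Z_n)$ contains a graph of slope at most $1$ over $0\le\tilde y\le c\delta/|\sigma|$.

In the original box this graph is a curve $x=X(\xi(\eta),\eta)$ over an interval of length $c\delta$, independent of $n$. For large $n$ it is $C^1$-close to one of the two arcs of $W^u_{loc}(O)$ that issue from the point of tangency.

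Since $O$ is two-sided, leaves of $W^s(O)$ accumulate on $W^s_{loc}(O)$ from both sides. By Lemma~\ref{l1}(c,d), the slope of a leaf at distance $\rho$ differs from that of $W^s_{loc}(O)$ by $O(\rho)$. The $G$-image of each of the two arcs is half of a parabola, with relative slope of order $\sqrt\rho$ at height $\rho$. It therefore crosses some of these leaves transversally. Hence $W^u(Z_n)$ crosses $W^s(O)$ transversally for large $n$.

For $f_\mu^{-1}$ the same orbit has trace $\tau/b_n$ and Jacobian $1/b_n$, and $\tau/b>1+1/b$. The same argument shows that $W^s(Z_n)$ crosses $W^u(O)$ transversally. \qed

\subsection{Proof of Lemma \ref{l5}}

The two properties are open, so it is enough to find each of them in an arbitrary subinterval of $\NN$. Shrink this subinterval so that $O$ is related throughout it to a saddle $P$ with $|J(P)|<1$; use $RP$ if necessary. Take a horseshoe $\Lambda$ containing $O$, $P$, a transverse homoclinic orbit of $O$, and its mirror image.

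\emph{A two-sided symmetric saddle.} Let $x_0=O,x_1,\dots,x_L=O$ be a pseudo-orbit that follows the homoclinic orbit. Extend it by $x_{-i}=Rx_i$ and then periodically. By uniqueness, the orbit that shadows it has its initial point on $\Fix$. Letting $L$ grow, we get infinitely many symmetric saddles in $\Lambda$. By (K1), one of them is two-sided. Call it $O'$, and let $o$ now denote its loop.

\emph{A symmetric tangency.} The subinterval contains a generic tangency of $O$, and hence a fold. Approximate its unstable leaf by a leaf of $W^u(O')$. Approximate its stable leaf by a preimage of the arc of $\Fix$ near $O'$, as in the proof of Lemma~\ref{l3}. We obtain a parameter $\mu_0$ at which $W^u(O')$ has a generic tangency with $\Fix$, at a point $z_0$.

In coordinates where $R(x,y)=(x,-y)$, the manifolds $W^u(O')$ and $W^s(O')$ near $z_0$ are graphs of opposite functions. So $z_0$ is a generic homoclinic tangency, and we use its fold from now on. Put $z_i=f_{\mu_0}^iz_0$, so that $z_{-i}=Rz_i$. Since $f^{2l}=f^lRf^{-l}R$ and $\det DR(z_0)=-1$, we have, in the chart at $O'$,
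\begin{equation}\label{one}
\det Df_{\mu_0}^{2l}(z_{-l})=-\det DR(z_{-l})\longrightarrow1\qquad\text{as }z_{-l}\to O' .
\end{equation}

\emph{A fat horseshoe.} Take $\tau$ from (K3) with $d=2/(1+\eps)$, and apply Lemma~\ref{l4} to $w_n=o^{2n}$. By Lemma~\ref{l1}(a), the orbit of $Z_n$ is exponentially close to a segment $z_{-l},\dots,z_l$ with $l=O(n)$. So \eqref{one} gives $J(Z_n)\to1$, and the return maps converge to $H_{\tau,1}$.

By \cite{MM}, a horseshoe of an area-preserving map has dimension $2h/\chi$, where $h$ and $\pm\chi$ are the entropy and exponents of a suitable ergodic measure. Thus the horseshoe in (K3) is $\eps$-fat. Its continuation is $\eps$-fat for $T_{w_n}$ and contains $Z_n$, which is related to $O'$. Passing from $T_{w_n}$ to $f_{\mu_n}$ divides the entropy and the exponents by the same number. This gives $\Lambda_*$.

\emph{A dissipative saddle.} Let $\gamma$ be a loop at the vertex of $O'$ that winds many times around $P$, so that $\beta_\gamma/\alpha_\gamma$ is as small as we wish. Apply Lemma~\ref{l4} with $\tau=3$ and $w_n=o^n\gamma\gamma o^n$.

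Since $J(O')=1$, formula \eqref{trdet} gives $|J(Z_n)|\asymp(\beta_\gamma/\alpha_\gamma)^2$. The sign of $J(Z_n)$ is the same as for the words $o^{2n}$, because $\gamma$ occurs twice. So, along a subsequence, $J(Z_n)\to b$ with $b>0$ as small as we wish. Then $Z_n$ is related to $O'$, and its multipliers satisfy $2<\lambda^u<3$ and $0<\lambda^s<b$. It is $\eps$-dissipative when $b$ is small. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $w$ be a long closing word, and suppose that $T_w$ has an attracting fixed point at $\mu\in I$. Then $|\det|<1$ and $|\mathrm{tr}|<2$. By \eqref{trdet}, $\beta_w=O(\alpha_w)$ and $\Phi_\eta=O(\alpha_w)$. So $\hat D=0$ and $\hat D_\eta=O(\alpha_w)$ at this point, and the critical value of $\hat D(\cdot,\mu)$ is $O(\alpha_w^2)$. This critical value moves with speed at least $c$. Hence all such $\mu$ lie in one interval $I_w$ of length at most $C\max_I\alpha_w^2$.

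By Lemma~\ref{l1}(d), leaves in one box whose codes begin with different words $w,w'$ of length $n$ are at distance at least $c\max(\alpha_w,\alpha_{w'})$. Therefore $\sum_{|w|=n}\alpha_w(\mu)\le C$ for each $\mu$. Dividing $I$ into $n$ equal parts and using Lemma~\ref{l1}(b), we get $\sum_{|w|=n}\max_I\alpha_w\le Cn$. For $s>1/2$ it follows that
\[
\sum_w|I_w|^s\le C\sum_n n\,\theta^{(2s-1)n}<\infty .
\]
Each $T_w$ with $w$ long has at most two fixed points, since $|\hat D_{\eta\eta}|\ge c$, and the finitely many short words are disregarded in the definition by taking $u_0,v_0$ long. So a parameter with infinitely many simple sinks lies in infinitely many $I_w$. The set of such parameters has zero $s$-dimensional measure for every $s>1/2$. \qed

\end{document}
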